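\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\tC}{\widetilde{\mathfrak{C}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\reg}{\mathrm{reg}}
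\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\modu}{\textup{-mod}}
\newcommand{\modfd}{\textup{-mod}_{\textup{fd}}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\colim}{colim}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{no}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Derived categories of character sheaves: a proof by averaging}
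\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of P.~Li's description of the dg category of character sheaves on a connected complex reductive group, and of its induction and restriction functors. The equivalence is obtained by averaging parabolic restriction over the parabolic subgroups with a given Levi factor. This replaces the mixed sheaves, the formality theorem and the gluing in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Throughout, $G$ is a connected reductive group over $\CC$, with maximal torus $T$, Weyl group $W_G$ and extended affine Weyl group $\tW_G=W_G\ltimes X_*(T)$. A \emph{character sheaf} is a complex of sheaves on the adjoint quotient $G/G$ whose singular support is nilpotent. We work in the classical topology and impose no finiteness condition. Character sheaves form a dg category $\Ch(G/G)$, and the constructible ones form a full subcategory $\Ch_c(G/G)$.

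The description of these categories involves a $\tW_G$-set $\tC_G$. An element $c\in\tC_G$ consists of a Levihoric subgroup of the loop group containing $T$, a Borel subgroup of it containing $T$, and a cuspidal sheaf on its nilpotent cone (see Notation~\ref{no:flats}). The center of the Lie algebra of this Levihoric is denoted by $\frz_c$. The purpose of this note is to give a new proof of the following two theorems of Li \cite{Li2}.

\begin{thm}[Theorem~\ref{thm:main}]\label{intro:equiv}
There are equivalences of dg categories
$$\Ch(G/G)\simeq\Big(\prod_{c\in\tC_G}\Sym(\frz_c[1])\modu\Big)^{\tW_G},\qquad
\Ch_c(G/G)\simeq\Big(\prod_{c\in\tC_G}\Sym(\frz_c[1])\modfd\Big)^{\tW_G},$$
where \textup{fd} refers to modules with finite-dimensional total cohomology.
\end{thm}

For a Levi subgroup $L\supset T$ we have $\tC_L\subset\tC_G$ and $\tW_L\subset\tW_G$. Dropping factors and forgetting part of the equivariance defines a functor $\Res$ between the right hand sides. Its left adjoint is denoted by $\Ind$.

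\begin{thm}[Theorem~\ref{thm:main}]\label{intro:res}
The equivalences can be chosen, for $G$ and all its Levi subgroups $L\supset T$ at once, so that $\Ind_{L\subset P}^G$ and $\Res_{L\subset P}^G$ correspond to $\Ind$ and $\Res$ for every parabolic subgroup $P$ with Levi factor $L$.
\end{thm}

We deduce both from a geometric statement. Let $\cY_G$ be the stack of conjugacy classes of pairs $(M,m)$, where $M\subset G$ is a Levi subgroup and $m$ is a cuspidal element of $M$ (Definition~\ref{def:Y}).

\begin{thm}[Theorem~\ref{thm:geometric}]\label{intro:geometric}
The category $\Ch(G/G)$ is equivalent to the dg category of cuspidal local systems on $\cY_G$. Parabolic restriction corresponds to pullback along $\cY_L\to\cY_G$.
\end{thm}

\subsection{Ideas and earlier work}

Theorem~\ref{intro:equiv} was proved for simply-connected groups in \cite{Li1} and in general in \cite{Li2}; we know of no other proof. There $G/G$ is glued from open subsets of adjoint quotients of Lie algebras, following Li--Nadler \cite{LN}. Each local category is described by the formality theorem of Rider--Russell \cite{RR}. In \cite{Li2} the higher coherences of the gluing are then controlled by graded lifts and weight structures \cite{HL}. We use none of these tools. Apart from standard sheaf theory and Lie theory, our input is a list of five classical facts on cuspidal local systems (Theorem~\ref{thm:lusztig}).

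Here is the idea for the Levi subgroup $T$. If $K$ is a character sheaf, then $\Res_{T\subset B}^GK$ is a local system on $T/T$, and it agrees with $K$ on the regular locus. The difficulty is to make it coherently $W_G$-equivariant. The regular locus contains an open subset whose inclusion in $T$ is a homotopy equivalence. So the functors $\Res^G_{T\subset B}$ for the various $B$ are isomorphic, as observed in \cite{LN}. These isomorphisms need not satisfy the cocycle condition, but they do satisfy it on cohomology sheaves. Our main observation is that this is enough. Their average is an endomorphism of the manifestly equivariant functor $\bigoplus_B\Res^G_{T\subset B}$, and it is idempotent on cohomology. Its mapping telescope is the desired equivariant functor.

The other ingredients are adapted from earlier work. Splitting idempotents by telescopes is standard \cite{BN}. The strata we use, and the calculation of induction through the Jordan decomposition, are Lusztig's \cite{Lu1,Lu2}. The study of the derived category through the monad $\Res\circ\Ind$ follows Gunningham \cite{Gun}. He also shows that restriction does depend on the parabolic for arbitrary equivariant $D$-modules on $\frg$, so local constancy is essential above.

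To pass from Theorem~\ref{intro:geometric} to Theorem~\ref{intro:equiv}, one has to know that a certain $2$-cocycle on the stabilizer of $c$ in $\tW_G$ is trivial. This point is implicit in \cite{Li2}, and we prove it in Section~\ref{sec:extension}.

\section{Preliminaries on sheaves}

All categories and functors are dg, with coefficients in $\CC$. For a stack $Y$, let $\Loc(Y)\subset\Sh(Y)$ be the subcategory of complexes whose cohomology sheaves $\cH^n$ are locally constant. We call its objects \emph{local systems}, and those concentrated in degree $0$ \emph{ordinary}. The category $\Loc(Y)$ depends only on the homotopy type of $Y$. For a Lie group $\cG$ we have $\Loc(B\cG)\simeq C_*(\cG)\modu$, where $C_*$ denotes singular chains.

We write $Z_H(x)$ for a centralizer, $Z(H)$ for the center, $\cU_H$ for the unipotent variety and $U_P$ for the unipotent radical. Levi subgroups are Levi factors of parabolic subgroups.

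\subsection{Descent along finite coverings}

Let $\pi:Y'\to Y$ be a finite surjective covering, and let $\pr_1,\pr_2:Y'\times_YY'\to Y'$ be the projections. The functor $\pi_*=\pi_!$ is $t$-exact, and it is both left and right adjoint to $\pi^*$. The composite of the unit $\id\to\pi_*\pi^*$ and the counit $\tr:\pi_*\pi^*\to\id$ is the degree $d$, a locally constant function on $Y$.

\begin{lem}\label{lem:averaging}
Let $\cC$ be a dg category.
\begin{enumerate}
\item Let $\sfR:\cC\to\Loc(Y')$ be a functor and $\theta:\pr_1^*\sfR\to\pr_2^*\sfR$ a natural transformation. Suppose that $\cH^n(\theta_K)$ is a descent datum on $\cH^n(\sfR K)$ for all $n\in\ZZ$ and $K\in\cC$. Then there are a functor $\Phi:\cC\to\Loc(Y)$ and an isomorphism $\sfR\simeq\pi^*\Phi$ which carries each $\cH^n(\theta_K)$ to the tautological descent datum.
\item Let $\Phi_1,\Phi_2:\cC\to\Loc(Y)$ be functors and $\varphi:\pi^*\Phi_1\to\pi^*\Phi_2$ an isomorphism. If every $\cH^n(\varphi_K)$ descends to $Y$, then $\Phi_1\simeq\Phi_2$.
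\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\pi\circ\pr_1=\pi\circ\pr_2$, we can form the endomorphism
$$\tau:\ \pi_*\sfR\longrightarrow\pi_*\pr_{1*}\pr_1^*\sfR\xrightarrow{\ \theta\ }\pi_*\pr_{2*}\pr_2^*\sfR\xrightarrow{\ \tr/d\ }\pi_*\sfR .$$
Put $\Phi=\colim(\pi_*\sfR\xrightarrow{\tau}\pi_*\sfR\xrightarrow{\tau}\cdots)$. This diagram is determined by the single map $\tau$, with no coherence data.

Fix $n$ and $K$. By descent for ordinary local systems, $\cH^n(\sfR K)=\pi^*V$ with $\cH^n(\theta_K)$ tautological. Then $\cH^n(\tau_K)$ is the idempotent $\pi_*\pi^*V\xrightarrow{\tr/d}V\to\pi_*\pi^*V$. As $\cH^n$ commutes with sequential colimits, $\tr$ identifies $\cH^n(\Phi K)$ with $V$. The natural transformation $\sfR\to\pi^*\pi_*\sfR\to\pi^*\Phi$ now induces the identity of $\pi^*V$, by the triangle identity. So it is an isomorphism with the stated property.

(2) Write $\cH^n(\varphi_K)=\pi^*\psi$. The composite $\Phi_1\to\pi_*\pi^*\Phi_1\xrightarrow{\varphi}\pi_*\pi^*\Phi_2\xrightarrow{\tr/d}\Phi_2$ induces the isomorphism $\psi$ on $\cH^n$.
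\end{proof}

\subsection{Induction and restriction}

Let $P\subset G$ be a parabolic subgroup with Levi factor $L$. In the correspondence $L/L\xleftarrow{q}P/P\xrightarrow{p}G/G$, the map $p$ is proper and $q$ is smooth of relative dimension $0$. Thus
$$\Ind_P=\Ind_{L\subset P}^G=p_!q^*=p_*q^!$$
has right adjoint $\Res_P=\Res^G_{L\subset P}=q_*p^!$ and left adjoint $q_!p^*$. We use the same notation on unipotent varieties. Both $\Ind_P$ and $\Res_P$ preserve constructible sheaves and character sheaves (see Appendix~\ref{app}).

Let $L^\reg$ be the open set of $l\in L$ that do not have the eigenvalue $1$ on $\frg/\frl$. Let $P^\reg\subset P$ be its preimage, and $e:L^\reg/L\to G/G$ the natural map. For $l\in L^\reg$, the conjugation action of $U_P$ on $lU_P$ is simply transitive. Hence $q$ identifies $P^\reg/P$ with $L^\reg/L$, and we get an isomorphism
\begin{equation}\label{eq:regular}
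(\Res_PK)|_{L^\reg/L}\simeq e^!K ,
\end{equation}
compatible with the transitivity of restriction. For $E\in\Sh(L/L)$, the open embedding $P^\reg\subset P$ gives maps
\begin{equation}\label{eq:sandwich}
e_!(E|_{L^\reg/L})\longrightarrow\Ind_PE\longrightarrow e_*(E|_{L^\reg/L}).
\end{equation}
Their composite is the canonical map $e_!\to e_*$. Under \eqref{eq:regular}, the first one is adjoint to the restriction of the unit $E\to\Res_P\Ind_PE$.

For a semisimple element $s\in G$ with $H=Z_G(s)^\circ$, let
$$J_s=J_s^G:\Sh(G/G)\to\Sh(\cU_H/H)$$
be the $!$-pullback along $u\mapsto su$. The next lemma is a form of Lusztig's character formula \cite[\S 8]{Lu2}.

\begin{lem}\label{lem:jordan}
\begin{enumerate}
\item If $s\in L$, then $J_s^L\circ\Res_P\simeq\Res_{H\cap P}\circ J_s^G$.
\item Let $C$ be the fiber of the second map in \eqref{eq:sandwich}. For any $s$, the sheaf $J_sC$ is a finite direct sum of sheaves induced from proper parabolic subgroups of $H$.
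\end{enumerate}
\end{lem}

\begin{proof}
Let $P'$ be a conjugate of $P$ containing $s$, with a Levi factor $L'\ni s$. Then $Q=H\cap P'$ is a parabolic subgroup of $H$ with Levi factor $H'=Z_{L'}(s)^\circ$. Multiplication by $s$ gives a commutative diagram
$$\xymatrix@R=1.5pc{\cU_{H'}/H'\ar[d]&\cU_Q/Q\ar[l]\ar[r]\ar[d]&\cU_H/H\ar[d]\\ L'/L'&P'/P'\ar[l]\ar[r]&G/G.}$$
The semisimple part of any element of $s\,\cU_{H'}U_{P'}$ is $U_{P'}$-conjugate to $s$, and the centralizer of $s$ in $U_{P'}$ is $U_Q$. So the left square is cartesian, and base change gives (1).

A parabolic subgroup contains $su$ if and only if it contains both $s$ and $u$. The conjugates of $P$ containing $s$ form finitely many closed $H$-orbits. Hence the fiber product of $P/P$ and $\cU_H/H$ over $G/G$ is the disjoint union of the stacks $\cU_Q/Q$, one for each orbit. By base change, $J_sp_*q^!E$ is the direct sum of the corresponding sheaves $\Ind_Q(J_s^{L'}E)$. The piece $\cU_Q/Q$ lies over $P^\reg/P$ if $Q=H$, and over its complement otherwise. So $J_sC$ is the sum of the terms with $Q\neq H$.
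\end{proof}

\subsection{Cuspidal sheaves}

Let $H$ be a connected reductive group. We identify $\cU_H$ with the nilpotent cone of $\frh$ by the exponential map. A cuspidal sheaf on $\cU_H/H$ is the intermediate extension of an irreducible cuspidal local system $F$ on a unipotent class $j:\cO\hookrightarrow\cU_H$, in the sense of \cite[2.4]{Lu1}. We denote it by $F$ as well, and call $\cO$ a \emph{cuspidal class}.

\begin{thm}[Lusztig]\label{thm:lusztig}
\begin{enumerate}
\item Every simple perverse sheaf on $\cU_H/H$ is a direct summand of a sheaf induced from a cuspidal sheaf for a Levi subgroup of $H$, possibly $H$ itself.
\end{enumerate}
Now let $F$ be a cuspidal local system on $\cO$, and let $u\in\cO$.
\begin{enumerate}\setcounter{enumi}{1}
\item We have $j_!F=j_*F$, and $q_!p^*j_!F=0$ for every proper parabolic $Q\subset H$. Hence $\RHom(j_!F,\Ind_QE)=0$ for every sheaf $E$.
\item The sheaf $\CC_{\frz(\frh)}\boxtimes j_!F$, extended by zero to $\frh$, has nilpotent singular support.
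\item The group $Z_H(u)^\circ$ is the product of $Z(H)^\circ$ and a unipotent group.
\item If $H$ is a maximal proper Levi subgroup of a connected reductive group $G'$, then $N_{G'}(H)/H$ has order two, and its generator has a representative in $Z_{G'}(u)^\circ$.
\end{enumerate}
\end{thm}

Parts (1) and (4) are \cite[6.5 and 2.8]{Lu1}, and (2) is in \cite[\S 7 and 23.1]{Lu2}. Part (3) holds because this sheaf is, up to a shift, the Fourier transform of $j_!F$ \cite{Lu3,Mir}. For (5) see \cite[9.2]{Lu1} and \cite[\S 2]{Lu4}, or \cite[\S 5]{Bon}.

\begin{lem}\label{lem:class}
Let $\cO$ be a cuspidal class, and let $\beta:H\to S$ be a homomorphism to a torus which restricts to an isogeny on $Z(H)^\circ$. Then
$$\Loc(\cO/H)=\prod_F\Loc(\cO/H)_F ,$$
where $F$ runs over the irreducible ordinary local systems, and $\Loc(\cO/H)_F$ consists of the objects with $F$-isotypic cohomology. The functor $V\mapsto F\otimes\beta^*V$ is an equivalence $\Loc(BS)\simeq\Loc(\cO/H)_F$. Moreover:
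\begin{enumerate}
\item the $F$-component of $\cL\in\Loc(\cO/H)$ vanishes if and only if $\RHom(F,\cL)=0$;
\item the pullback to $\cO$ of an object of $\Loc(\cO/H)_F$ is a direct sum of shifts of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A=\pi_0Z_H(u)$. By Theorem~\ref{thm:lusztig}(4), the homomorphism $Z_H(u)\to S\times A$ induces a quasi-isomorphism $C_*(Z_H(u))\to C_*(S)\otimes\CC[A]$. Since $\CC[A]$ is semisimple, this gives the decomposition and the equivalences. Part (1) holds because the free $C_*(S)$-module is a finite extension of shifts of the trivial one. Part (2) holds because the composite $\cO\to\cO/H\to BS$ factors through a point.
\end{proof}

\section{Canonical restriction to cuspidal strata}

In this section we prove Theorem~\ref{intro:geometric}, in three steps:
\begin{itemize}
\item Section~\ref{sec:stack}: introduce $\cY_G$ and its finite covering by choices of a parabolic subgroup.
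\item Section~\ref{sec:pair}: study parabolic restriction as a functor to local systems on the covering.
\item Section~\ref{sec:descend}: descend this functor to $\cY_G$, and show that the result is an equivalence.
\end{itemize}

\subsection{The stack of cuspidal elements}\label{sec:stack}

\begin{defn}\label{def:Y}
Let $M\subset G$ be a Levi subgroup. An element of $M$ with Jordan decomposition $su$ is \emph{cuspidal} if the group $H=Z_M(s)^\circ$ satisfies $Z(H)^\circ=Z(M)^\circ$, and $u$ lies in a cuspidal class of $H$. Cuspidal elements form finitely many orbits under $Z(M)^\circ\times M$, acting by translation and conjugation. Let $\Sigma_M$ be the disjoint union of these orbits, and put
$$\cY=\cY_G=\coprod_{M}\Sigma_M/N_G(M),\qquad \cY'=\cY'_G=\coprod_{M\subset P}\Sigma_M/M .$$
The unions run over conjugacy classes of Levi subgroups, and of parabolic subgroups with a Levi factor.
\end{defn}

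Thus $\cY$ classifies pairs $(M,m)$ and $\cY'$ classifies triples $(P,M,m)$. Forgetting $P$ is a finite surjective covering $\pi:\cY'\to\cY$. In $\cY$ and its coverings, the superscript $\reg$ denotes the open locus where $m\in M^\reg$. Its complement is a nowhere dense analytic subset, so it meets each component in a connected dense set. The map
$$i:\cY^\reg\to G/G,\qquad (M,m)\mapsto m,$$
identifies the components of $\cY^\reg$ with pairwise disjoint locally closed substacks. These are some of Lusztig's strata \cite[3.1, 3.2]{Lu1}. In particular $i^!i_*\simeq\id$.

\begin{eg}
For $G=SL_2$, the components of $\cY$ are $T/N_G(T)$ and $(\pm\cO)/G$, where $\cO$ is the regular unipotent class. The covering $\pi$ is $T/T\to T/N_G(T)$ over the first, and an isomorphism over the other two.
\end{eg}

\begin{lem}\label{lem:retract}
There is an open substack $\cV\subset\cY'^{\,\reg}$ whose inclusion in $\cY'$ is a homotopy equivalence.
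\end{lem}

\begin{proof}
The semisimple part of $m\in\Sigma_M$ has finite order modulo $Z(M)^\circ$. So its hyperbolic part is $\exp(y)$ for a unique $y$ in $\mathfrak a=X_*(Z(M)^\circ)\otimes\RR$. This gives an $M$-equivariant decomposition $\Sigma_M=\Sigma_M^1\times\mathfrak a$, where $\Sigma^1_M$ is the locus $y=0$. Define $\cV$ by requiring all roots of $U_P$ to be positive on $y$. This condition cuts out a nonempty convex cone in $\mathfrak a$, and it implies that no eigenvalue of $m$ on $\frg/\mathfrak m$ has absolute value $1$.
\end{proof}

Next we relate $\cY$ to the affine Weyl group $\tW=\tW_G$.

\begin{no}\label{no:flats}
\begin{enumerate}
\item $\Exp:\frt\to T$ is the map $x\mapsto\exp(2\pi\sqrt{-1}\,x)$, with kernel $X_*(T)$.
\item A \emph{flat} $\epsilon\subset\frt$ is a nonempty intersection of hyperplanes $\{\alpha=n\}$, with $\alpha$ a root and $n\in\ZZ$. We allow $\epsilon=\frt$. The direction of $\epsilon$ is denoted by $\frz_\epsilon$.
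\item $M_\epsilon\supset T$ is the Levi subgroup whose roots are those constant on $\epsilon$. Its connected subgroup $H_\epsilon\supset T$ has as roots those with an integer value on $\epsilon$. Both groups have connected center $\Exp(\frz_\epsilon)$, and $H_\epsilon=Z_{M_\epsilon}(\Exp x)^\circ$ for all $x\in\epsilon$.
\item The Levihoric subgroups containing $T$ are indexed by flats, and evaluation of loops at $1$ identifies them with the groups $H_\epsilon$. So $\tC_G$ is the set of triples $c=(\epsilon,B,F)$, where $B\supset T$ is a Borel subgroup of $H_\epsilon$ and $F$ is an isomorphism class of cuspidal sheaves for $H_\epsilon$. We have $\frz_c=\frz_\epsilon$.
\item An element $\gamma\in\tW$ acts on $\epsilon$ as an affine map. It acts on $B$ and $F$ through a lift $\dot\gamma\in N_G(T)$ of its linear part.
\end{enumerate}
\end{no}

\begin{lem}\label{lem:cover}
Let $\tY=\coprod\epsilon\times\cO/H_\epsilon$, the union being over all flats $\epsilon$, Borel subgroups $T\subset B\subset H_\epsilon$, and cuspidal classes $\cO\subset H_\epsilon$. Then $(x,u)\mapsto(M_\epsilon,\Exp(x)u)$ is a Galois covering $\tY\to\cY$ with group $\tW$.
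\end{lem}

\begin{proof}
The quotient $\tY/\tW$ is presented by the groupoid with objects $(\epsilon,B,x,u)$, in which an arrow to $(\epsilon',B',x',u')$ is a pair
$$(\gamma,g)\in\tW\times G\quad\text{with}\quad\gamma(\epsilon,B,x)=(\epsilon',B',x'),\quad g\in H_{\epsilon'}\dot\gamma,\quad gug^{-1}=u'.$$
It maps to $\cY$ by $(\gamma,g)\mapsto g$. Any pair $(M,su)$ is conjugate to one with $s=\Exp(x)\in T\subset M$, and then $x+\frz(\mathfrak m)$ is a flat. So the map is essentially surjective. It is a submersion, because each component of $\Sigma_M$ is homogeneous.

Suppose that $g\in G$ conjugates $(M_\epsilon,\Exp(x)u)$ to $(M_{\epsilon'},\Exp(x')u')$. Then $g$ carries $(T,B)$ to a Borel pair of $H_{\epsilon'}$. So there is a unique $w\in W_G$ with $g\in H_{\epsilon'}\dot w$ and $w(B)=B'$. As $\Exp(wx)=\Exp(x')$, there is a unique $\gamma\in\tW$ with linear part $w$ and $\gamma x=x'$, and it carries $\epsilon$ to $\epsilon'$. Thus the map is bijective on arrows.
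\end{proof}

By Lemma~\ref{lem:class}, a local system on $\tY$ or $\tY^\reg$ is canonically the direct sum of its \emph{cuspidal part}, which collects the $F$-components with $F$ cuspidal, and a complement. This decomposition is stable under $\tW$. So it descends to a decomposition $\Loc=\Loc^\cusp\times\Loc^{\textup{non-cusp}}$ on $\cY$ and $\cY^\reg$. The same holds on $\cY'$ and $\cY'^{\,\reg}$, compatibly with $\pi^*$ and $\pi_*$, because $\pi$ becomes trivial over $\tY$. We write $(-)_\cusp$ for the projection.

For $c=(\epsilon,B,F)$ with $F$ on $\cO$, put $\cD_c=\Loc(\cO/H_\epsilon)_F$. Since flats are contractible,
\begin{equation}\label{eq:invariants}
\Loc^\cusp(\cY_G)\simeq\Big(\prod_{c\in\tC_G}\cD_c\Big)^{\tW_G}.
\end{equation}
For a Levi subgroup $L\supset T$, let $f:\cY_L\to\cY_G$ be the map $(M,m)\mapsto(M,m)$. It is induced by $\tW_L\subset\tW_G$ and by the inclusion of $\tY_L$ in $\tY_G$ as the union of the components with $M_\epsilon\subset L$. So under \eqref{eq:invariants}, the functor $f^*$ is restriction to $\tC_L$ and $\tW_L$.

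\subsection{Restriction with a choice of parabolic}\label{sec:pair}

Write $j:\Sigma_M/M\to M/M$ for the natural map.

\begin{lem}\label{lem:clean}
\begin{enumerate}
\item If $K\in\Ch(M/M)$, then $j^!K$ is a local system.
\item If $\cL\in\Loc^\cusp(\Sigma_M/M)$, then $j_!\cL=j_*\cL$, and this is a character sheaf.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Nilpotent covectors vanish on $\frz(\mathfrak m)$. So the pullbacks of $K$ along the action and the projection $\frz(\mathfrak m)\times M\to M$ are isomorphic \cite[5.4.5]{KS}. The same then holds for $j^!K$, which is also $M$-equivariant. Finally, $\frz(\mathfrak m)\times M$ acts transitively on each component of $\Sigma_M$.

(2) We may assume that $\cL$ lives on one orbit $\Sigma$. Both claims are local on $\overline\Sigma$. Let $s$ be the semisimple part of a point of $\overline\Sigma$; it is also the semisimple part of a point of $\Sigma$. Put $H=Z_M(s)^\circ$. The map $\frh/H\to M/M$, $y\mapsto s\exp(y)$, is \'etale near the nilpotent cone. There it induces the identity on the spaces of covectors $\frz_{\mathfrak m}(s\exp y)=\frz_\frh(y)$, so it preserves their nilpotence.

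The semisimple parts of elements of $\Sigma$ meet a maximal torus in finitely many cosets of $Z(M)^\circ$. Hence, near the nilpotent cone, the preimage of $\Sigma$ is the product of a ball in $\frz(\frh)$ and a finite union of cuspidal classes of the same dimension. By Lemma~\ref{lem:class}(2), the pullback of $\cL$ to it is a direct sum of shifts of sheaves $\CC\boxtimes F$ with $F$ cuspidal. The functor $j_*$ commutes with such sums, since the links of $\Sigma$ have the homotopy type of finite complexes. Now apply Theorem~\ref{thm:lusztig}(2) and (3).
\end{proof}

We therefore have an adjoint pair
$$\sfI:\Loc^\cusp(\cY')\rightleftarrows\Ch(G/G):\sfR,$$
given on the part of $\cY'$ indexed by $M\subset P$ by
$$\sfI\cL=\Ind_Pj_!\cL,\qquad \sfR K=(j^!\Res_PK)_\cusp .$$
For $K\in\Ch(G/G)$, the isomorphism \eqref{eq:regular} shows that $i^!K$ is a local system on $\cY^\reg$. Put $\rho K=(i^!K)_\cusp$. Then \eqref{eq:regular} gives an isomorphism of functors
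\begin{equation}\label{eq:sigma}
\sigma:\sfR|_{\cY'^{\,\reg}}\xrightarrow{\ \sim\ }\pi^*\rho .
\end{equation}

\begin{prop}\label{prop:conservative}
The functor $\sfR$ is conservative.
\end{prop}

\begin{proof}
Let $K\neq0$. Since $K$ is weakly constructible, it has a nonzero costalk, say at $su$. Put $H=Z_G(s)^\circ$. The $!$-restriction of $J_sK$ to the class of $u$ is a nonzero $C_*(Z_H(u))$-module. The free module has finite-dimensional cohomology, so its extension by zero is a constructible sheaf $E$ on $\cU_H/H$ with $\RHom(E,J_sK)\neq0$. Some simple perverse sheaf then has the same property. By Theorem~\ref{thm:lusztig}(1), there are a parabolic $Q\subset H$ with Levi factor $H'$, and a cuspidal local system $F$ on a class $\cO\subset H'$, such that
$$\RHom(j_!F,\Res_QJ_sK)\neq0 .$$
Choose a generic cocharacter of $Z(H')^\circ$ among those that define $Q$ in $H$. In $G$ it defines a parabolic $P$ with Levi factor $M=Z_G(Z(H')^\circ)$. We have $H\cap P=Q$, $Z_M(s)^\circ=H'$ and $Z(M)^\circ=Z(H')^\circ$, so $s\cO\subset\Sigma_M$. By Lemma~\ref{lem:jordan}(1), the restriction of $\sfR K$ to $s\cO/H'$ has a nonzero $F$-component.
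\end{proof}

\begin{prop}\label{prop:mackey}
Let $\cL\in\Loc^\cusp(\cY')$, with restriction $\cL^\reg$ to $\cY'^{\,\reg}$. The unit $\cL\to\sfR\sfI\cL$ and $\sigma$ give a map $\cL^\reg\to\pi^*\rho\,\sfI\cL$. Its adjoint $\pi_*\cL^\reg\to\rho\,\sfI\cL$ is an isomorphism.
\end{prop}

\begin{proof}
Applying \eqref{eq:sandwich} to $j_!\cL=j_*\cL$, we get maps $i_!\pi_*\cL^\reg\to\sfI\cL\to i_*\pi_*\cL^\reg$ whose composite is the canonical one. Since $i^!i_*\simeq\id$, they induce maps
$$\pi_*\cL^\reg\xrightarrow{\ a\ }i^!\sfI\cL\xrightarrow{\ b\ }\pi_*\cL^\reg$$
with $ba=\id$. The map in the statement is $a_\cusp$. So it suffices to show that the fiber of $b$ has no cuspidal part.

This fiber is a sum of sheaves $i^!C$, with $C$ as in Lemma~\ref{lem:jordan}(2). Let $(M,su)$ be a point of $\cY^\reg$, so that $H=Z_M(s)^\circ$ equals $Z_G(s)^\circ$. For any cuspidal $F$ on the class of $u$ in $H$, that lemma and Theorem~\ref{thm:lusztig}(2) give $\RHom(j_!F,J_sC)=0$. We conclude by Lemma~\ref{lem:class}(1).
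\end{proof}

\subsection{Removing the choice of parabolic}\label{sec:descend}

\begin{thm}\label{thm:geometric}
There is an equivalence $\Phi_G:\Ch(G/G)\to\Loc^\cusp(\cY_G)$ with $\pi^*\Phi_G\simeq\sfR$. It identifies $\Ch_c(G/G)$ with the local systems whose stalks have finite-dimensional total cohomology. For every parabolic $P\subset G$ with Levi factor $L$,
$$\Phi_L\circ\Res^G_{L\subset P}\simeq f^*\circ\Phi_G .$$
\end{thm}

\begin{proof}
\emph{Construction.} Put $\cY''=\cY'\times_\cY\cY'$. Over $\cY''^{\,\reg}$ we have the isomorphism
$$\theta^\reg=(\pr_2^*\sigma)^{-1}\circ\pr_1^*\sigma:\ \pr_1^*\sfR\to\pr_2^*\sfR .$$
By Lemma~\ref{lem:retract}, restriction $\Loc(\cY'')\to\Loc(\pr_1^{-1}\cV)$ is an equivalence. So the restriction of $\theta^\reg$ to $\pr_1^{-1}\cV$ extends to an isomorphism of functors $\theta:\pr_1^*\sfR\to\pr_2^*\sfR$ over all of $\cY''$.

The maps $\cH^n(\theta_K)$ and $\cH^n(\theta_K^\reg)$ of ordinary local systems agree on $\pr_1^{-1}\cV$, which meets every component of $\cY''^{\,\reg}$. Hence they agree on $\cY''^{\,\reg}$. So $\cH^n(\theta_K)$ satisfies the cocycle condition on a dense open set, and therefore everywhere. Lemma~\ref{lem:averaging}(1) now gives a functor $\Phi=\Phi_G$ with $\pi^*\Phi\simeq\sfR$, such that $\cH^n(\sigma_K)$ descends to an isomorphism
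\begin{equation}\label{eq:cohomology}
\cH^n(\Phi K)|_{\cY^\reg}\simeq\cH^n(\rho K).
\end{equation}
The values of $\Phi$ are cuspidal, because those of $\sfR$ are.

\emph{Equivalence.} For $\cL\in\Loc^\cusp(\cY')$, the unit $\cL\to\sfR\sfI\cL\simeq\pi^*\Phi\sfI\cL$ is adjoint to a map $\pi_*\cL\to\Phi\sfI\cL$. By \eqref{eq:cohomology} and Proposition~\ref{prop:mackey}, this map is an isomorphism on cohomology over $\cY^\reg$. Being a map of local systems, it is an isomorphism. For any $K$, the composite
$$\RHom(\sfI\cL,K)\xrightarrow{\ \Phi\ }\RHom(\Phi\sfI\cL,\Phi K)\simeq\RHom(\pi_*\cL,\Phi K)\simeq\RHom(\cL,\sfR K)$$
is the adjunction isomorphism. So $\Phi$ induces an isomorphism on $\RHom(K',K)$ whenever $K'$ is a direct summand of some $\sfI\cL$.

Any $V\in\Loc^\cusp(\cY)$ is a direct summand of $\pi_*\pi^*V\simeq\Phi\sfI\pi^*V$. The corresponding idempotent comes from an idempotent of $\sfI\pi^*V$, which splits off a summand $K_V$ with $\Phi K_V\simeq V$. Thus $\Phi$ is essentially surjective. If $V=\Phi K$, this isomorphism lifts to a map $K_V\to K$, which is an isomorphism by Proposition~\ref{prop:conservative}. So every $K$ is a direct summand of $\sfI\sfR K$, and $\Phi$ is fully faithful.

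\emph{Constructibility.} The functors $\sfR$ and $\sfI$ preserve constructibility, and $K$ is a summand of $\sfI\sfR K$. So $K$ is constructible if and only if $\sfR K\simeq\pi^*\Phi K$ is.

\emph{Restriction.} The map $f$ lifts to $f':\cY'_L\to\cY'_G$, $(Q,M,m)\mapsto(QU_P,M,m)$. Transitivity of restriction gives $\sfR_L\circ\Res_P\simeq f'^*\circ\sfR_G$, that is, an isomorphism
$$\varphi:\pi^*\Phi_L\Res_P\xrightarrow{\ \sim\ }\pi^*f^*\Phi_G .$$
The dense open substack $f^{-1}(\cY_G^\reg)\subset\cY_L^\reg$ maps to $L^\reg/L$. Over it, \eqref{eq:regular} gives an isomorphism $\rho_L\Res_P\simeq f^*\rho_G$. Its pullback under $\pi$ corresponds to $\varphi$ through \eqref{eq:sigma}, because \eqref{eq:regular} is compatible with transitivity. By \eqref{eq:cohomology}, each $\cH^n(\varphi_K)$ descends over this dense open substack, and hence over $\cY_L$. Lemma~\ref{lem:averaging}(2) completes the proof.
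\end{proof}

\section{Spectral description of cuspidal local systems}

In view of \eqref{eq:invariants}, it remains to identify $\cD_c$ with $\Sym(\frz_c[1])\modu$, equivariantly for the stabilizer $\tW_c$ of $c$. This is a question about groups:
\begin{itemize}
\item Section~\ref{sec:extension}: make the cuspidal local system equivariant under $\tW_c$.
\item Section~\ref{sec:match}: identify $\cD_c$ and deduce the main theorem.
\end{itemize}

\subsection{Equivariance of cuspidal local systems}\label{sec:extension}

Fix $c=(\epsilon,B,F)$, with $F$ on the class $\cO\ni u$ of $H=H_\epsilon$. Put
$$\cG_c=\{(\gamma,g)\in\tW_c\times Z_G(u):g\in H\dot\gamma\}.$$
This is an extension of $\tW_c$ by $Z_H(u)$. The groupoid in the proof of Lemma~\ref{lem:cover} shows that $(\cO/H)/\tW_c=B\cG_c$. The component group $\Pi=\pi_0\cG_c$ is an extension of $\tW_c$ by $A=\pi_0Z_H(u)$. The stalk $F_u$ is an irreducible representation of $A$ whose isomorphism class is fixed by $\Pi$.

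\begin{prop}\label{prop:extension}
The representation $F_u$ of $A$ extends to $\Pi$.
\end{prop}

Cocycles of this kind can be nontrivial for disconnected groups \cite{AMS}, so an argument is needed. We lift reflections to connected centralizers as in Bonnaf\'e \cite{Bon}. The affine reflection group in Step~2 goes back to Lusztig \cite{Lu5}.

\begin{proof}
\emph{Step 1: reduction to simple groups.} Let $\prod G_k$ be the simply-connected cover of the derived group of $G$, with $G_k$ almost simple. The pullback of $c$ is a product of elements $c_k\in\tC_{G_k}$, the map $\prod A_k\to A$ is surjective, and $F_u=\bigotimes F_{k,u}$. Let $\Gamma_k$ be the stabilizer of $c_k$ in the extended affine Weyl group of the adjoint group of $G_k$. Define $\Pi_k$ as above, using $G_k$ and $\Gamma_k$. Then $\Pi$ is the quotient of $\tW_c\times_{\prod\Gamma_k}\prod\Pi_k$ by the kernel of $\prod A_k\to A$, and this kernel acts trivially on $F_u$. So it suffices to extend each $F_{k,u}$ to $\Pi_k$.

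From now on, $G$ is almost simple and simply-connected, and $\tW_c$ is replaced by the stabilizer $\Gamma$ of $c$ in $W_G\ltimes X_*(T/Z(G))$. Put $\Gamma^\circ=\Gamma\cap\tW_G$. Sending $\gamma$ to $\Exp(\gamma(0))$ embeds $\Omega=\Gamma/\Gamma^\circ$ in $Z(G)$.

\emph{Step 2: $\Gamma^\circ$ lifts to a normal subgroup of $\Pi$.} The affine root hyperplanes that do not contain $\epsilon$ meet its real part $\epsilon_\RR$ in \emph{walls}, which divide it into \emph{chambers}. Each chamber is a facet of the affine arrangement. An element of $\tW_G$ that preserves a chamber therefore fixes $\epsilon$ pointwise and lies in the Weyl group of $H$ \cite[V.3.3]{Bou}. If it also preserves $B$, it is trivial. So $\Gamma^\circ$ acts freely on the set of chambers.

For $x\in\epsilon_\RR$ put $G_x=Z_G(\Exp x)^\circ$. Its Weyl group is the stabilizer $W_x$ of $x$ in $\tW_G$, and $H$ is a Levi subgroup of it. The intersection $H\cap Z_{G_x}(u)^\circ$ is the centralizer of the torus $Z(H)^\circ$ in a connected group. So it is connected, and equals $Z_H(u)^\circ$. It follows that any $g\in Z_{G_x}(u)^\circ$ normalizing $H$ acts trivially on $A$, and hence fixes $F$. Such a $g$ lies in $H\dot\gamma$ for a unique $\gamma\in W_x$ preserving $B$. The classes of these pairs $(\gamma,g)$ form a subgroup $D_x\subset\Pi$, which maps injectively to $\Gamma^\circ$ by the same connectedness.

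Let $x$ be a generic point of a wall $\eta$. By Theorem~\ref{thm:lusztig}(5), $D_x$ has order two. Its generator $\hat r_\eta$ lies in $D_y$ for every $y\in\eta$. The image of $\hat r_\eta$ in $\Gamma^\circ$ is nontrivial and fixes $\eta$ pointwise, so it acts on $\epsilon_\RR$ as the orthogonal reflection in $\eta$. These reflections generate a group that is transitive on chambers, so they generate $\Gamma^\circ$. Thus $\Gamma^\circ$ is a Coxeter group, generated by the reflections in the walls of one chamber \cite[V.3.1, V.3.2]{Bou}.

The reflections occurring in a Coxeter relation have a common fixed point $y$. Their lifts lie in $D_y$, so they satisfy the same relation. We obtain a section $\Gamma^\circ\to\Pi$; let $D$ be its image. Conjugation by $\Pi$ permutes the $\hat r_\eta$ in the same way as it permutes the walls. Every wall is $\Gamma^\circ$-conjugate to a wall of the chosen chamber, so $D$ is generated by all the $\hat r_\eta$, and it is normal. We get an exact sequence
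$$1\to A\to\Pi/D\to\Omega\to1 .$$
An invariant irreducible representation extends across a cyclic quotient. So we are done if $\Omega$ is cyclic.

\emph{Step 3: $\Omega$ is not cyclic.} Then $G=\mathrm{Spin}_{4n}$ and $\Omega=Z(G)$. Let $\chi$ be the character by which $Z(H)$ acts on $F_u$. It is constant on the connected set $\Exp(\epsilon)$. Let $x\in\epsilon$, and let $\gamma\in\Gamma$ have linear part $w$. Since $\gamma x\in\epsilon$ and $w$ fixes $\chi$,
$$\chi(\Exp x)=\chi(\Exp\gamma x)=\chi(\Exp wx)\,\chi(\Exp\gamma(0))=\chi(\Exp x)\,\chi(\Exp\gamma(0)).$$
Hence $\chi$ is trivial on $Z(G)$, and $F$ descends to the image $\overline H$ of $H$ in $SO_{4n}$.

The group $\overline H$ is the connected centralizer of a semisimple element, and $GL_k$ has no cuspidal local system for $k>1$. So $\overline H=SO(V_1)\times SO(V_2)\times T'$, where $T'$ is a torus and each $V_k$ is zero or of dimension at least $4$. The normalizer of $\overline H$ permutes the subspaces $V_1,V_2\subset\CC^{4n}$. Write $u=u_1u_2$ and $F_u=F_1\otimes F_2$. The group $\pi_0Z_{O(V_k)}(u_k)$ is abelian, so $F_k$ is a character, and it extends to a character $\widetilde F_k$ of this group.

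If no element of $\cG_c$ exchanges $V_1$ and $V_2$, then $\widetilde F_1\otimes\widetilde F_2$ pulls back to the required extension. Otherwise, use such an element to identify $(V_1,u_1,F_1)$ with $(V_2,u_2,F_2)$, and take $\widetilde F_2=\widetilde F_1$. Then $\widetilde F_1\otimes\widetilde F_1$ extends to a character of the wreath product $Z_{O(V_1)}(u_1)\wr\ZZ/2$, which we pull back to $\cG_c$.
\end{proof}

\subsection{Matching the categories}\label{sec:match}

\begin{prop}\label{prop:spectral}
There is a $\tW_G$-equivariant family of equivalences $\Sym(\frz_c[1])\modu\simeq\cD_c$, indexed by $c\in\tC_G$. Finite-dimensional modules correspond to local systems whose stalks have finite-dimensional total cohomology.
\end{prop}

\begin{proof}
It suffices to give a $\tW_c$-equivariant equivalence for one $c$ in each orbit. The torus $S=H/[H,H]$ is a normal subgroup of finite index $n$ in $N=N_G(H)/[H,H]$. Choose representatives $t_a$ for the cosets $a\in N/S$, and define the transfer
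$$\delta:N\to S,\qquad\delta(g)=\prod_{a}g\,t_a\,t_{ga}^{-1}.$$
Then $\delta(gh)=\delta(g)\cdot g\delta(h)g^{-1}$, and $\delta(z)=z^n$ for $z\in S$. So $(\gamma,g)\mapsto(\delta(g),\gamma)$ is a homomorphism $\cG_c\to S\rtimes\tW_c$ over $\tW_c$. It makes the map $\cO/H\to BS$ induced by $\beta=\delta|_H$ equivariant under $\tW_c$. By Proposition~\ref{prop:extension}, $F$ is equivariant too. Hence the equivalence $V\mapsto F\otimes\beta^*V$ of Lemma~\ref{lem:class} is an equivariant equivalence
$$C_*(S)\modu\simeq\Loc(BS)\simeq\cD_c .$$

The dg algebra $C_*(S)$ is graded commutative, and $\tW_c$ acts on it through a finite group. Choose an equivariant linear lift of $H_1(S,\CC)=\frz_c$ to the space of $1$-cycles. It extends to an equivariant quasi-isomorphism of dg algebras $\Sym(\frz_c[1])\to C_*(S)$. The last claim holds because the stalk of $F\otimes\beta^*V$ is $F_u\otimes V$.
\end{proof}

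We can now prove the theorems stated in the introduction.

\begin{thm}\label{thm:main}
There are equivalences of dg categories
$$\mathbb L_L:\Ch(L/L)\xrightarrow{\ \sim\ }\Big(\prod_{c\in\tC_L}\Sym(\frz_c[1])\modu\Big)^{\tW_L},$$
one for each Levi subgroup $T\subset L\subset G$ including $L=G$, which identify $\Ch_c(L/L)$ with $(\prod_{c\in\tC_L}\Sym(\frz_c[1])\modfd)^{\tW_L}$. For every parabolic $P\subset G$ with Levi factor $L$, both squares in
$$\xymatrix{
\Ch(L/L)\ar@<-.5ex>[d]_{\Ind_{L\subset P}^G}\ar[r]^-{\mathbb L_L}&(\prod_{c\in\tC_L}\Sym(\frz_c[1])\modu)^{\tW_L}\ar@<-.5ex>[d]_{\Ind}\\
\Ch(G/G)\ar[r]^-{\mathbb L_G}\ar@<-.5ex>[u]_{\Res_{L\subset P}^G}&(\prod_{c\in\tC_G}\Sym(\frz_c[1])\modu)^{\tW_G}\ar@<-.5ex>[u]_{\Res}
}$$
commute up to natural isomorphism, and they restrict to the constructible subcategories.
\end{thm}

\begin{proof}
Restrict the family of Proposition~\ref{prop:spectral} to $\tC_L$ and $\tW_L$, and let $\mathbb L_L$ be the composite
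$$\Ch(L/L)\xrightarrow{\ \Phi_L\ }\Loc^\cusp(\cY_L)\simeq\Big(\prod_{c\in\tC_L}\cD_c\Big)^{\tW_L}\simeq\Big(\prod_{c\in\tC_L}\Sym(\frz_c[1])\modu\Big)^{\tW_L}.$$
By Theorem~\ref{thm:geometric} and Proposition~\ref{prop:spectral}, this is an equivalence that matches the stated subcategories. The first step carries $\Res^G_{L\subset P}$ to $f^*$, by Theorem~\ref{thm:geometric}. The other two carry $f^*$ to $\Res$, by the discussion after \eqref{eq:invariants}. Passing to left adjoints gives the square for induction. Both squares restrict, because $\Ind^G_{L\subset P}$ and $\Res^G_{L\subset P}$ preserve constructibility.
\end{proof}

\begin{rmk}
The functor $\Phi_L$ depends on $L$ alone: by Lemma~\ref{lem:averaging}(2), it is determined up to isomorphism by $\pi^*\Phi_L\simeq\sfR_L$ and \eqref{eq:cohomology}. The extension in Proposition~\ref{prop:extension} is unique only up to a character of $\tW_c$. This is why we choose it once for $G$ and let the Levi subgroups inherit it. With these choices, the same proof gives the commutative squares for every pair of Levi subgroups $T\subset L\subset L'$ of $G$.
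\end{rmk}

\appendix

\section{Singular support}\label{app}

We recall two standard properties of character sheaves \cite{MV,Gin,LN}, and why they need no finiteness assumption. The estimates of \cite{KS} apply to unbounded complexes by \cite{RS}. We identify $\frg^*$ with $\frg$ by an invariant form.

First, character sheaves are weakly constructible. By equivariance, their singular support lies in the set of $(g,\xi)$ with $\xi$ nilpotent and fixed by $g$. This is a closed conic Lagrangian subvariety of $T^*G$, so \cite[8.5.5]{KS} applies.

Second, $\Ind_P$ and $\Res_P$ preserve character sheaves. An element of $\mathfrak p$ is nilpotent if and only if its image in $\frl$ is. For $\Ind_P$, the claim therefore follows from the estimates for smooth pullback and proper pushforward \cite[5.4.4, 5.4.5]{KS}.

For $\Res_P$, let $X$ and $Y$ be smooth varieties and $\Lambda\subset T^*X$ a closed conic subset. The property of having singular support in $T^*Y\times\Lambda$ is stable under pullback and pushforward in the variable $Y$ \cite[5.4.4, 6.3.1, 6.4.4]{KS}. Applied to $U_P\times G$, this shows that the pushforward of a character sheaf $K$ to $G/U_P$ has nilpotent singular support. Applied to the open cell $U_P^-\times L\subset G/U_P$, it shows the same for the $!$-restriction of this pushforward to $L$. Up to a shift, that restriction is the sheaf underlying $\Res_PK$.

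\end{document}
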